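\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\fR{{\mathfrak R}}
\def\RE{\RR^{\mathrm{RE}}}
\def\RP{\RR_{\mathrm{rPfaff}}}
\def\tr{{\mathrm{trans}}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\title[Points of bounded height on slowly oscillating sets]
{Points of bounded height on slowly oscillating sets of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
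\subjclass[2020]{Primary 11G50; Secondary 03C64}

\begin{document}

\begin{abstract}
Comte and Miller bounded the number of rational points of bounded height on curves with a slow parametrization. They conjectured a polylogarithmic bound for the transcendental part of every set definable from the restricted elementary functions and a logarithmic spiral. We prove this conjecture, uniformly in families and for algebraic points. The main step is that a definable function takes only polylogarithmically many orders of magnitude at points of bounded height. For curves, we sharpen their bound and remove all Diophantine conditions on the limit point. For parametrizations of analytic type, the new bound is optimal up to a factor $(\log\log T)^3$.
\end{abstract}

\maketitle

\section{Introduction}

For $X\subseteq\RR^n$, an integer $g\ge1$ and a real number $T\ge8$, let $X(g,T)$ be the set of $x\in X$ such that $[\QQ(x):\QQ]\le g$ and every coordinate of $x$ has absolute multiplicative {\bf height} at most $T$. We write $X(\QQ,T)$ for $X(1,T)$. Following Comte and Miller~\cite{CM}, we call
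$$
\rho(X)=\varlimsup_{T\to+\infty}\frac{\log\max\{1,\#X(\QQ,T)\}}{\log\log T}
$$
the {\bf order} of $X$. The transcendental part $X^\tr$ is what is left of $X$ after its infinite connected semialgebraic subsets are removed. We ask when $X^\tr$ has finite order.

For sets that do not oscillate, much is known. Building on Bombieri and Pila~\cite{BP}, Pila and Wilkie~\cite{PW} proved a sub-polynomial bound in every o-minimal structure. Finite order was obtained by Binyamini and Novikov~\cite{BN} in $\RE$, the real field with $\exp$ and $\sin$ restricted to $[0,1]$. Binyamini, Novikov and Zak~\cite{BNZ} extended this to restricted Pfaffian functions and to $\RR_{\exp}$ (see also Carmon~\cite{Ca} and Binyamini, Carmon and Novikov~\cite{BCN}).

For oscillatory curves, the general result is that of \cite{CM}, which adapts the mild parametrizations of Pila~\cite{Pi}. Put $\log_+x=\max(1,\log x)$. A smooth map $\gamma$ from a subinterval of $[1,+\infty[$ to $\RR^2$ is {\bf slow}, with constants $A,B,C\ge0$, if
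\begin{equation}\label{slow}
\frac{|\gamma^{(p)}(x)|}{p!}\le\Big(Ap^B\,\frac{\log_+^Cx}{x}\Big)^p
\quad\text{for all $x$ and all $p\ge0$.}
\end{equation}
Here and below we use the sup norm. Suppose that $\gamma$ is defined on $[a,+\infty[$ and that its image $\varGamma$ is transcendental, that is, contains no infinite semialgebraic set. Let $\cB(b,d)$ be the supremum of the number of points of $\gamma([a,b])$ on an algebraic curve of degree at most $d$. A {\bf height control function} is a function $\varphi$ with $\gamma^{-1}(\varGamma(\QQ,T))\subseteq[a,\varphi(T)]$. Given one, \cite[Theorem~2.20]{CM} states, apart from an initial arc, that
\begin{equation}\label{old}
\#\varGamma(\QQ,T)\le\alpha\log^{2(B+C)}(T)\,\log^{C+1}(\varphi(T))\,\cB(\varphi(T),\log T).
\end{equation}
We sharpen this bound, and we extend the counting to slowly oscillating sets of any dimension. We begin with curves; a fuller statement is Theorem~\ref{curves}.

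\begin{thm}\label{introcurve}
Let $\gamma$ and $\varGamma$ be as above. Let $b\ge a$ be such that either $b=\varphi(T)$ for a height control function $\varphi$, or $\gamma([b,+\infty[)$ has diameter less than $1/(2T^2)$. Then, with $\alpha=\alpha(A,B,C)$,
$$
\#\varGamma(\QQ,T)\le\alpha\log^{2B}(T)\,\log_+^{C+1}(b)\,\cB(b,\log T).
$$
\end{thm}

This is the easy part of the paper, and the saving of $\log^{2C}T$ can also be extracted from the estimates of \cite{CM}. It takes more work to see that, when $B=0$, essentially nothing more can be saved.

\begin{thm}\label{introsharp}
Let $B,C\ge0$. There are $A,c>0$ such that, for every large $T$, some transcendental arc $\varGamma$ has a slow parametrization on $[e,T]$ with constants $A,B,C$ and satisfies
$$
\#\varGamma(\QQ,T)\ge c\,\frac{\log^{B}(T)\,\log^{C+1}(T)}{(\log\log T)^3}\,\cB(T,\log T).
$$
\end{thm}

For $B>0$, the best exponent in place of $2B$ thus lies between $B$ and $2B$. We do not determine it.

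For the spirals and graphs of \cite[Propositions~1.3 and~1.4]{CM}, we obtain the following.

\begin{prop}\label{introspiral}
Let $u,v$ be arbitrary real numbers and $\ell,q\in\NN^*$.
\begin{enumerate}
\item Let $Q$ be a real polynomial of degree $\ell$. Every image of the spiral $\{(e^t\cos Q(t),e^t\sin Q(t)):t\in\RR\}$ under an invertible real affine map has order at most $\ell+1$. So does the graph $\{(u+e^t,v+c\sin Q(t)):t\in\RR\}$, for $c\ne0$.
\item Let $F,G>0$ and let $a_1,a_2,c_1,c_2$ be nonzero real numbers. The curve
$$
\{(u+a_1e^{-Ft}\cos(c_1t^\ell),\ v+a_2e^{-Gt}\sin(c_2t^q)):t\ge0\}
$$
has order at most $5+\max\{\ell,q\}$.
\end{enumerate}
\end{prop}

The corresponding exponents in \cite{CM} are $5+4\ell$ and $5+4\max\{\ell,q\}$, under a Diophantine condition on $(u,v)$.

We come to our principal result. For $\omega\ne0$, let
$$
\mathbb S_\omega=\{(e^t\cos\omega t,\ e^t\sin\omega t):t\in\RR\}.
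$$
Having deduced from \eqref{old} that $\mathbb S_\omega$ has finite order, Comte and Miller conjectured the same for the transcendental part of every set definable in $(\RE,\mathbb S_\omega)$; see \cite[Section~4]{CM}. To our knowledge the conjecture has remained open. Throughout, ``definable'' allows real parameters, and $E_\xi=\{x:(\xi,x)\in E\}$.

\begin{thm}\label{introconj}
Let $E\subseteq\RR^{m}\times\RR^n$ be definable in $(\RE,\mathbb S_\omega)$. There are $c,\kappa>0$ such that, for all $\xi\in\RR^m$, $g\ge1$ and $T\ge8$,
$$
\#(E_\xi)^\tr(g,T)\le c\,(g\log T)^\kappa .
$$
\end{thm}

This is a consequence of Theorem~\ref{main}. That theorem also covers the sets given by equations and inequalities between arbitrary compositions of $\RE$-definable functions, $\log x$, real powers $x^r$, and functions $\sin(\omega\log x)$ with any number of frequencies.

Such a set is a countable union of o-minimal pieces of bounded complexity, and \cite{BNZ} counts the points on each piece. The difficulty is to bound the number of pieces that contain a point of height at most $T$. A height control function would amount to a lower bound for the nonzero values of a definable function at such points, and no useful bound of this kind exists. If $u$ is very well approximated by $p/q$, then $y-ux$ is extremely small at all the points of moderate height on the line $qy=px$. We replace height control by the following statement.

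\begin{thm}\label{introscales}
Let $f\colon\RR^m\times\RR^n\to\RR$ be definable in $\RE$. There are $c,\kappa>0$ such that, for all $\xi\in\RR^m$, $g\ge1$ and $T\ge8$,
$$
\#\big\{\lfloor\log|f(\xi,x)|\rfloor:\ x\in\RR^n(g,T),\ f(\xi,x)\ne0\big\}\le c\,(g\log T)^\kappa .
$$
\end{thm}

Curves are treated in Section~\ref{Scurves} and sets of any dimension in Section~\ref{Shigher}. Proposition~\ref{introspiral} and Theorem~\ref{introsharp} are proved in Section~\ref{Sexamples}, and Theorem~\ref{introconj} in Section~\ref{Slogic}.

\section{Counting algebraic points on curves}\label{Scurves}

We use Liouville's inequality in two forms (see Waldschmidt~\cite[Chapter~3]{Wa}). Let $P\in\ZZ[X_1,\dots,X_n]$ have degree at most $d$, and let $L(P)$ be the sum of the absolute values of its coefficients. For $x,x'\in\RR^n(g,T)$,
\begin{align}
P(x)\ne0&\ \Longrightarrow\ |P(x)|\ge(L(P)T^{nd})^{-g},\label{liou}\\
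x\ne x'&\ \Longrightarrow\ |x-x'|\ge(2T^2)^{-g^2}.\label{gap}
\end{align}

The next lemma is a form of the auxiliary polynomial construction of Wilkie~\cite{Wi}, used for points near a set by Habegger~\cite{Ha} and in \cite{BNZ}. We prove it because we need the exact value of the degree.

\begin{lemm}\label{interp}
Let $k\ge1$. Every sufficiently large $K$, in terms of $k$, has the following property. Put $d=\lfloor g^{k+1}\log^kT\rfloor$ and $R=gd\log T$, and suppose that $d\ge K$. Let $\phi$ be a holomorphic map from the unit polydisc of $\CC^k$ to $\CC^{k+1}$, real at real points, with $|\phi|\le T$. Then the points of $\RR^{k+1}(g,T)$ within distance $e^{-KR}$ of $\phi([-1/K,1/K]^k)$ lie on one algebraic hypersurface of degree at most $d$.
\end{lemm}

\begin{proof}
Put $n=k+1$ and $H=T^d$, so that $H^g=e^R$. The number $\mu$ of monomials of degree at most $d$ in $n$ variables satisfies $d^n/n!\le\mu\le H^n$. If $P$ has degree at most $d$ and coefficients bounded by $H$, then $P\circ\phi$ is bounded by $H^{n+2}$, and so are its Taylor coefficients at $0$. Cut $[-H^{n+2},H^{n+2}]$ into at most $H^{7ng}$ intervals of length at most $e^{-4nR}$.

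Let $s=\lfloor cR\rfloor$. Since $gs^k\le2c^kd^n$, we may fix $c=c(k)>0$ so that $7ngs^k<\mu$. At least $H^\mu$ polynomials of degree at most $d$ have integer coefficients in $[0,H]$. By the box principle, the difference of two of them is a polynomial $P\ne0$ such that the Taylor coefficients of $P\circ\phi$ with index in $\{0,\dots,s-1\}^k$ are bounded by $e^{-4nR}$.

For $K$ large we have $s\ge cR/2$. The polynomial $P$ is $H^{n+4}$-Lipschitz on $[-T-1,T+1]^n$. So every point $x$ as in the statement satisfies
$$
|P(x)|\le2^ke^{-4nR}+k2^kH^{n+2}K^{-cR/2}+H^{n+4}e^{-KR}.
$$
For $K$ large this is less than $e^{-(2n+1)R}$. Since $L(P)\le H^{n+1}$, inequality \eqref{liou} gives $P(x)=0$.
\end{proof}

\begin{defn}
Let $\gamma\colon[a,b]\to\RR^2$ be slow with constants $A,B,C$. A {\bf short interval} is a set $[x,\,x+x/\log_+^Cx]\cap[a,b]$ with $x\in[a,b]$. The {\bf local B\'ezout bound} $\cB_{\mathrm{loc}}(b,d)$ is the supremum of $\#(\gamma(J)\cap P^{-1}(0))$ over all short intervals $J$ and all real polynomials $P\ne0$ of degree at most $d$. Clearly $1\le\cB_{\mathrm{loc}}(b,d)\le\cB(b,d)$ for $d\ge1$.
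\end{defn}

\begin{thm}\label{curves}
Let $\gamma\colon[a,b]\to\RR^2$ be slow with constants $A,B,C$, and let $\varGamma$ be its image. There is $\alpha=\alpha(A,B,C)$ such that, for all $g\ge1$ and $T\ge8$,
$$
\#\varGamma(g,T)\le\alpha\,(g^3\log^2T)^B\,\log_+^{C+1}(b)\,\cB_{\mathrm{loc}}(b,\,g^2\log T).
$$
\end{thm}

\begin{proof}
We may assume $A\ge1$. Take $K,d,R$ from Lemma~\ref{interp} with $k=1$. If $d<K$, then $g$ and $T$ are bounded, and Northcott's theorem suffices. So let $d\ge K$, and put $r=\lceil KR\rceil=O(g^3\log^2T)$.

Define $x_0=a$ and $x_{i+1}=x_i+x_i/\log_+^Cx_i$. As long as $x_i\le b$ we have $x_{i+1}/x_i\ge1+\log_+^{-C}b$. Hence $O(\log_+^{C+1}b)$ short intervals cover $[a,b]$.

Let $J$ be one of them, with left endpoint $x$. Put $\lambda=x/\log_+^Cx$ and $\delta=\lambda/(e2^CAr^B)$. As $J\subseteq[x,2x]$, condition \eqref{slow} gives
$$
|\gamma^{(p)}(t)|\,\delta^p/p!\le e^{-p}\qquad(t\in J,\ 0\le p\le r).
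$$
For $t\in J$, the polynomial $\phi(z)=\sum_{p<r}\gamma^{(p)}(t)(\delta z)^p/p!$ is therefore bounded by $2$ on the unit disc. Moreover $|\gamma(t+\delta z)-\phi(z)|\le e^{-r}$ when $|z|\le1$ and $t+\delta z\in J$. By Lemma~\ref{interp}, the points of $\RR^2(g,T)$ in the image of a subinterval of $J$ of length $\delta/K$ lie on one curve of degree at most $d$. There are thus at most $\cB_{\mathrm{loc}}(b,d)$ of them. Finally, $O(r^B)$ such subintervals cover $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introcurve}]
Apply Theorem~\ref{curves} on $[a,b]$ with $g=1$. In the first case no point of $\varGamma(\QQ,T)$ is missed. In the second, at most one is missed, by \eqref{gap}.
\end{proof}

\begin{remark}
In \cite{CM} only the first coordinate of $\gamma$ is required to converge. If that coordinate varies by less than $(2T^2)^{-g^2}$ on $[b,+\infty[$, then by \eqref{gap} the points not counted by Theorem~\ref{curves} lie on a single vertical line.
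\end{remark}

\section{Counting in higher dimension}\label{Shigher}

\subsection{The setting.}
Let $\RP$ be the o-minimal structure generated by the restricted Pfaffian functions. Binyamini and Vorobjov~\cite{BV} filter its definable sets by format and degree. For $D\ge2$, we say that a set, or a function, has {\bf complexity $D$} if it has format $O(1)$ and degree $D^{O(1)}$. The implied constants depend only on the data fixed beforehand, and never on real parameters. A semialgebraic set has {\bf size $D$} if it has a quantifier-free description by $D^{O(1)}$ real polynomials of degree $D^{O(1)}$. In a fixed dimension, projections and cylindrical decompositions of such sets produce $D^{O(1)}$ sets of size $D$ (see \cite{BPR}).

We use the following results from \cite[Sections~1--3]{BNZ}.
\begin{itemize}
\item[(S1)] Semialgebraic sets of size $D$ have complexity $D$. So does the restriction of $\exp$ to a compact interval, uniformly in the interval. A set defined from sets of complexity $D$ by a formula of bounded length has complexity $D$. It has $D^{O(1)}$ connected components, each of complexity $D$.
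\item[(S2)] Let $X\subseteq[0,1]^k$ have complexity $D$ and dimension $\mu$, and let $r\in\NN$ and $0<\eta<1$. There are $(D+r+|\log\eta|)^{O(1)}$ maps $]0,1[^\mu\to X$ of class $C^r$, with all derivatives of order at most $r$ bounded by $1$, whose images together are $\eta$-dense in $X$.
\item[(S3)] If $X$ has complexity $D$, then $\#X^\tr(g,T)\le(Dg\log T)^{O(1)}$.
\end{itemize}

Call $F\colon\RR^n\to\RR$ {\bf admissible} if it vanishes off $[-1,1]^n$ and agrees on this cube with a function that is holomorphic on a complex neighbourhood of the cube and definable in $\RP$. Let $\fR$ be the expansion of the real field by all admissible functions. It is an expansion of $\RE$, and a reduct of both $\RP$ and $\RR_{\mathrm{an}}$.

Holomorphic germs definable in an o-minimal structure are closed under Weierstrass preparation and division (Peterzil and Starchenko~\cite{PS}; for $\RE$, van den Dries~\cite{Dr88}). So the admissible functions form a Weierstrass system, and the preparation theorem of D.~Miller~\cite{DMi} gives the following (see also Rolin and Servi~\cite{RS}).
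\begin{itemize}
\item[(T)] If $f\colon\RR^n\to\RR$ is definable in $\fR$, there are finitely many terms such that $f$ agrees at each point with one of them. Terms are built from the variables and real constants using $+$, $\cdot$, admissible functions, $1/x$ (with $1/0=0$) and roots $x^{1/q}$ (taken to be $0$ for $x<0$).
\end{itemize}

Our first lemma says that, along an algebraic curve, a definable function cannot grow or decay exponentially for long. This is not a formal consequence of (S1), since $e^{st}$ has bounded complexity on $[0,1]$ for all $s$.

\begin{lemm}\label{noexp}
Fix $f\colon\RR^n\to\RR$ definable in $\fR$. Let $I$ be a bounded open interval. Let $\gamma\colon I\to\RR^n$ be continuous, with $Q_i(t,\gamma_i(t))=0$ for some nonzero real polynomials $Q_i$ of degree at most $D$. If $v=f\circ\gamma$ is $C^1$ and $|v'|>s|v|$ on $I$, then $s|I|\le D^{O(1)}$.
\end{lemm}

\begin{proof}
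We consider open discs $\Delta\subset\CC$ having a diameter contained in $I$. Call a real function on $I$ \emph{good} on $\Delta$ if its restriction to that diameter extends to a holomorphic function on $\Delta$ of complexity $D$. To \emph{shrink} $\Delta$ is to replace it by a subdisc of the same kind, whose radius is smaller by a factor $D^{O(1)}$. Good functions remain good after shrinking.

Let $w$ be good and nonconstant on $\Delta$, of radius $r$. By (S1), $w$ takes each value at no more than $p=D^{O(1)}$ points. This has two consequences.

(a) After shrinking, $w$ omits any prescribed value. Indeed, it does so on one of $p+1$ disjoint subdiscs of radius $r/(p+1)$.

(b) If $w$ omits $c$ on $\Delta$, then $|w'|\le(8\pi p/r)|w-c|$ on the concentric disc of radius $r/2$. This is classical (compare Hayman~\cite[Chapter~5]{Hay}). If it failed, Bloch's theorem would show that the image of $\log(w-c)$ contains a disc of radius greater than $\pi p$. That disc contains $p+1$ points congruent modulo $2\pi i$, which is impossible.

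We claim that, for any fixed finite set of terms $\sigma$, all the functions $\sigma\circ\gamma$ are good on a common disc of radius at least $|I|/D^{O(1)}$. We may take the $Q_i$ squarefree. Choose a first disc that avoids the zeros of their leading coefficients and discriminants with respect to the second variable. Over this disc, $\gamma_i$ extends to a holomorphic root of $Q_i$. Its graph is a connected component of a semialgebraic set of size $D$, so $\gamma_i$ is good.

We now go through the subterms one at a time, shrinking a bounded number of times for each. Constants, sums and products present no difficulty. If $w$ is good, then by (a) we may assume that it is constant or has no zeros. It then has constant sign on the diameter, and $1/w$ and $w^{1/q}$ are good by (S1).

Consider finally $F(w_1,\dots,w_k)$, with $F$ admissible and the $w_i$ good. By (a), we may assume that the nonconstant $w_i$ omit $1$ and $-1$. Let $z_0$ be the centre of the disc and $r$ its radius. If some $|w_i(z_0)|>1$, the term vanishes on the whole diameter. Otherwise $(w_1,\dots,w_k)$ maps the diameter into $[-1,1]^k$, and (b) with $c=1$ gives
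$$
|w_i(z)-w_i(z_0)|\le2\big(e^{8\pi p|z-z_0|/r}-1\big)\qquad(|z-z_0|<r/2).
$$
After dividing the radius by $O(p)$, the map $(w_1,\dots,w_k)$ takes its values in the fixed neighbourhood of the cube to which $F$ extends. So the term is good, and the claim is proved.

Apply the claim to the terms $\sigma_j$ given by (T), and shrink so that each $v_j=\sigma_j\circ\gamma$ is constant or has no zeros. By (b), on some open subinterval of $I$ we have $|v_j'|\le D^{O(1)}|v_j|/|I|$ for all $j$. The finitely many closed sets $\{v=v_j\}$ cover this subinterval, so one of them has interior. The lemma follows.
\end{proof}

To apply Lemma~\ref{noexp}, we need charts that are polynomial.

\begin{lemm}\label{charts}
Fix $\mu\ge1$ and an even integer $K\ge2$. Let $X\subseteq[0,1]^k$ be nonempty, of complexity $D$ and dimension at most $\mu$. Let $0<\eta<1$ with $|\log\eta|\le D^{O(1)}$. There are $D^{O(1)}$ real polynomial maps $\phi\colon\CC^\mu\to\CC^k$ of degree $D^{O(1)}$, bounded by $e^\mu$ on the unit polydisc, such that the union of the sets $\phi([-1/K,1/K]^\mu)$ is within Hausdorff distance $\eta$ of $X$.
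\end{lemm}

\begin{proof}
Choose $r=O(1+|\log\eta|)$ with $\mu^r/r!\le\eta/2$. Apply (S2) with $r$ and $\eta/2$, adding dummy variables if necessary. Cut the unit cube into cubes of side $2/K$. On each of them, replace each chart by its Taylor polynomial of degree less than $r$ at the centre, and move the centre to $0$.
\end{proof}

The next result contains Theorem~\ref{introscales}. The {\bf order of magnitude} of a nonzero real number $y$ is $\lfloor\log|y|\rfloor$.

\begin{thm}\label{scales}
Fix $f\colon\RR^m\times\RR^n\to\RR$ definable in $\fR$. For every $\xi\in\RR^m$, the nonzero values of $f(\xi,\cdot)$ on $\RR^n(g,T)$ have $(g\log T)^{O(1)}$ orders of magnitude, uniformly in $\xi$.
\end{thm}

\begin{proof}
Put $h=g\log T$. We may assume that $T$ exceeds any given constant. The substitutions $x_i\mapsto\pm x_i^{\pm1}$ preserve degree and height, so it is enough to consider points of $[0,1]^n$. We prove the following.

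\smallskip
\emph{Let $V\subseteq[0,1]^n$ be semialgebraic of size $h$ and dimension $k\ge1$. There is a semialgebraic set $V'\subseteq V$ of size $h$ and dimension less than $k$ such that $f(\xi,\cdot)$ has $h^{O(1)}$ orders of magnitude on $(V\setminus V')(g,T)$.}
\smallskip

Starting from $[0,1]^n$, at most $n$ applications leave a finite set of size $h$. It has $h^{O(1)}$ points, and the theorem follows.

Decompose $V$ into $h^{O(1)}$ cells of size $h$, and put those of dimension less than $k$ into $V'$. It suffices to treat one remaining cell. It has the form $\psi(U)$, where $U\subseteq[0,1]^k$ is open and $\psi$ is the continuous inverse of a coordinate projection. Its points of degree at most $g$ and height at most $T$ come from $U(g,T)$. Put $u(z)=f(\xi,\psi(z))$.

Note that Lemma~\ref{noexp} applies, with $D=h^{O(1)}$, to $u(\zeta(t))$ whenever $\zeta$ is a polynomial arc in $U$ of degree $h^{O(1)}$. Indeed, the graph of each coordinate of $\psi\circ\zeta$ has size $h$ and empty interior. So it lies in the zero set of the product of the nonzero polynomials that describe it.

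\emph{Step 1: an exceptional set.}
If $k\ge2$, take $K$ (even) and $R$ from Lemma~\ref{interp} for $k-1$ variables, and put $\epsilon=e^{-KR}/3$. If $k=1$, put $\epsilon=(2T^2)^{-g^2}/5$. In both cases $|\log\epsilon|\le h^{O(1)}$. By Lemma~\ref{noexp}, there is $M$ with $2/\epsilon\le M\le h^{O(1)}/\epsilon$ and the following property: there is no segment of length $2\epsilon$ in $U$, parallel to the $i$th axis, along which $u$ is $C^1$ and $|\partial_iu|>M|u|$.

Let $U_0$ be the open set of points of $U$ near which $u$ is $C^1$ and nonzero. Put
\begin{gather*}
W_i=\{z\in U_0:|\partial_iu(z)|>M|u(z)|\},\\
Z=\partial U_0\cup\partial W_1\cup\dots\cup\partial W_k\cup\{z\in U\setminus U_0:u(z)\ne0\},
\end{gather*}
where $\partial$ applied to a set denotes its boundary in $\RR^k$. By o-minimality, $\dim Z<k$. By (S1), $Z$ has complexity $h$, and so do the sets
$$
G_\delta=\{z\in U_0:\operatorname{dist}(z,Z)>\delta\}.
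$$
Every $z\in U$ with $u(z)\ne0$ either lies in $G_{2\epsilon}$ or is within $2\epsilon$ of $Z$.

\emph{Step 2: points near $Z$.}
Suppose $k\ge2$ and apply Lemma~\ref{charts} to $Z$, with $\mu=k-1$ and $\eta=\epsilon$. A point within $2\epsilon$ of $Z$ is within $e^{-KR}$ of one of the resulting $h^{O(1)}$ pieces. By Lemma~\ref{interp}, all such points of $U(g,T)$ are zeros of one polynomial $P\ne0$ of degree $h^{O(1)}$.

If $k=1$, then $Z$ has $h^{O(1)}$ points. By \eqref{gap}, each is within $2\epsilon$ of at most one point of $U(g,T)$, so the same conclusion holds. In both cases we put $\psi(U\cap P^{-1}(0))$ into $V'$.

\emph{Step 3: points far from $Z$.}
We show that $u$ has $h^{O(1)}$ orders of magnitude on the whole of $G_{2\epsilon}$. If $z\in G_\epsilon$, the ball of radius $\epsilon$ about $z$ misses $Z$. So it lies in $U_0$, and it is either contained in $W_i$ or disjoint from $W_i$. The choice of $M$ excludes the first case. Hence
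\begin{equation}\label{loglip}
\big|\partial_i\log|u|\big|\le M\quad\text{on }G_\epsilon,\qquad i=1,\dots,k.
\end{equation}

Apply Lemma~\ref{charts} to $G_{2\epsilon}$, with $\mu=k$, $K=2$ and $\eta=1/M\le\epsilon/2$. Each of the resulting pieces $\phi([-1/2,1/2]^k)$ lies in $G_\epsilon$. Fix such a $\phi$ and a point $w\in[-1/2,1/2]^k$, and put $v(t)=u(\phi(tw))$ for $0\le t\le1$. By \eqref{loglip} and Cauchy's inequality for $\phi$, we have $|v'/v|\le c_0M$ for a constant $c_0\ge1$.

For each $s>0$, the set of $t\in\,]0,1[$ with $|v'(t)/v(t)|>s$ has $h^{O(1)}$ components, by (S1). Each has length at most $h^{O(1)}/s$, by Lemma~\ref{noexp}. Integrating the distribution function, we get
$$
\int_0^1\Big|\frac{v'}{v}\Big|\,dt\le1+h^{O(1)}\int_1^{c_0M}\frac{ds}{s}\le h^{O(1)}.
$$
So on each piece the values of $\log|u|$ lie in an interval of length $h^{O(1)}$.

Finally, every point of $G_{2\epsilon}$ is joined to one of the pieces by a segment in $G_\epsilon$ of length at most $1/M$. By \eqref{loglip}, $\log|u|$ changes by at most $k$ along this segment. As there are $h^{O(1)}$ pieces, the proof is complete.
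\end{proof}

We can now define the sets to be counted. A slow parametrization with $C=0$ is uniformly regular on the intervals $[e^j,e^{j+1}]$, after rescaling. We ask instead for uniform definability on products of such intervals, and we allow compositions.

\begin{defn}
A {\bf box} in $\RR^n$ is a product of $n$ sets, each equal to $\{0\}$ or to $\pm[e^j,e^{j+1}[$ for some $j\in\ZZ$. A map $F\colon\RR^n\to\RR^p$ is {\bf boxwise definable} if there is a single map $\widetilde F\colon\RR^s\times\RR^n\to\RR^p$, definable in $\fR$, such that on each box $F$ agrees with $\widetilde F(\beta,\cdot)$ for some $\beta\in\RR^s$. No condition is put on the way $\beta$ depends on the box.

A {\bf slowly oscillating map} is a finite composition of boxwise definable maps. A {\bf slowly oscillating set} is the inverse image, under such a map, of a set definable in $\RP$.
\end{defn}

\begin{example}\label{exslow}
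Every map definable in $\fR$ is boxwise definable. So are the following functions of $x>0$, extended by $0$:
$$
\log x,\qquad x^r,\qquad\sin(\omega\log x),\qquad\lfloor x\rfloor_\lambda=\max\big(\lambda^\ZZ\cap\,]0,x]\big).
$$
Here $r,\omega\in\RR$ and $\lambda>1$. For the first three, write $\log x=j+\log(e^{-j}x)$ on $[e^j,e^{j+1}[$ and use the addition formulas. The last is a step function with a bounded number of steps on each box.

If $F$ is boxwise definable, so is the map that appends to a tuple the value of $F$ at some of its coordinates. Hence any set given by a quantifier-free formula in boxwise definable functions is slowly oscillating.
\end{example}

\begin{thm}\label{main}
Let $E\subseteq\RR^m\times\RR^n$ be slowly oscillating. There are $c,\kappa>0$ such that, for all $\xi\in\RR^m$, $g\ge1$ and $T\ge8$,
$$
\#(E_\xi)^\tr(g,T)\le c\,(g\log T)^\kappa .
$$
\end{thm}

\begin{proof}
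Write $E=(F_l\circ\dots\circ F_1)^{-1}(Y)$, with the $F_i$ boxwise definable and $Y$ definable in $\RP$. For each $i$ and each box $\Pi$, fix $\beta_i(\Pi)$ such that $F_i=\widetilde F_i(\beta_i(\Pi),\cdot)$ on $\Pi$. Put $G_0(\xi,x)=(\xi,x)$ and
$$
G_i(\beta_1,\dots,\beta_i,\xi,x)=\widetilde F_i\big(\beta_i,G_{i-1}(\beta_1,\dots,\beta_{i-1},\xi,x)\big).
$$
These are finitely many fixed maps definable in $\fR$.

Fix $\xi$ and put $h=g\log T$. The \emph{itinerary} of $x\in\RR^n$ is the sequence of boxes $\Pi_1,\dots,\Pi_l$ such that $F_{i-1}\circ\dots\circ F_1(\xi,x)\in\Pi_i$. Suppose that $\Pi_1,\dots,\Pi_i$ are given, where $0\le i<l$. On the points whose itinerary begins with these boxes,
$$
F_i\circ\dots\circ F_1(\xi,x)=G_i(\beta_1(\Pi_1),\dots,\beta_i(\Pi_i),\xi,x).
$$
Apply Theorem~\ref{scales} to the coordinates of $G_i$, treating the $\beta_j$ and $\xi$ as parameters. For $x\in\RR^n(g,T)$, this leaves $h^{O(1)}$ possibilities for $\Pi_{i+1}$. By induction, the points of $\RR^n(g,T)$ have $h^{O(1)}$ itineraries.

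Let $X$ be the set of all real points of $E_\xi$ with a given itinerary. It is defined by the conditions $G_{i-1}\in\Pi_i$ for $1\le i\le l$ and $G_l\in Y$, with the $\beta_j$ and $\xi$ fixed. Thus $X$ is a fibre of one fixed family definable in $\RP$, and it has bounded format and degree. By (S3), $\#X^\tr(g,T)\le h^{O(1)}$. Since $X\subseteq E_\xi$, we have $X\cap(E_\xi)^\tr\subseteq X^\tr$. Summing over the itineraries gives the theorem.
\end{proof}

\begin{remark}
Faster oscillation can be added to the proof. Let $\Theta\colon\RR^{m+n}\to\RR^s$ and $E'\subseteq\RR^{m+n+s}$ be slowly oscillating, and put
$$
E=\{z:(z,\sin\Theta_1(z),\dots,\sin\Theta_s(z))\in E'\}.
$$
The restrictions of $\sin$ to the intervals $[j,j+1[$ belong to one definable family. So we may include the integer parts of the $\Theta_i$ in the itinerary. It follows that $(E_\xi)^\tr(g,T)$ has at most $(L+1)^s(g\log T)^{O(1)}$ points at which $|\Theta|\le L$. Nonzero coordinates of points of $\RR^n(g,T)$ satisfy $|\log|x_i||\le g\log T$. Hence Theorem~\ref{main} holds for $E$ when the $\Theta_i$ are fixed polynomials in $\log|x_1|,\dots,\log|x_n|$. This extends to every dimension the finiteness of the order of the graph of $\sin(\log^\ell x)$, proved in \cite{CM}.
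\end{remark}

\begin{remark}
Lemma~\ref{noexp} can also be derived from Carmon's preparation theorem \cite[Theorem~C]{Ca}, in the setting of analytically generated sharply o-minimal structures. On each of $D^{O(1)}$ intervals, that theorem writes $v$ as $|t-\theta|^\alpha$ times a unit of bounded logarithmic oscillation, with $|\alpha|\le D^{O(1)}$. The direct proof above avoids the theory of complex cells.
\end{remark}

\section{Some examples}\label{Sexamples}

\subsection{Spirals and graphs.}
We first prove a zero estimate, by the Rolle argument of Khovanskii~\cite{Kh}.

\begin{lemm}\label{zeros}
Let $Q$ be a real polynomial of degree $\ell\ge1$, and let $P$ be a real polynomial of degree at most $d$, where $d\ge1$. Suppose that $\Phi(t)=P(e^t,\cos Q(t),\sin Q(t))$ is not identically zero. Let $J$ be a compact interval and $V=\int_J|Q'|$. Then $\Phi$ has $O_\ell(d^2+dV)$ zeros in $J$.
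\end{lemm}

\begin{proof}
At most $\ell+V$ points of $J$ satisfy $Q(t)\in\pi+2\pi\ZZ$. At any other zero, the point $(X,Y)=(e^t,\tan(Q(t)/2))$ is a zero of the nonzero polynomial
$$
(1+Y^2)^d\,P\Big(X,\frac{1-Y^2}{1+Y^2},\frac{2Y}{1+Y^2}\Big),
$$
of degree at most $3d$. Let $S$ be an irreducible real factor, of degree $n$. It suffices to show that $S$ accounts for $O_\ell(n^2+nV)$ zeros. This is clear if $S$ does not involve $Y$.

Otherwise, the curve $S=0$ consists of $O(n^2)$ points where $S_Y=0$, and $O(n^2)$ graphs of analytic functions $Y(X)$ over open intervals. On each graph, for $t\in J$, put
$$
\Theta(t)=2\arctan Y(e^t)-Q(t).
$$
We must count the solutions of $\Theta(t)\in2\pi\ZZ$. They are zeros of $\Phi$, so they are isolated.

Along the curve, $d/dt=X\partial_X-X(S_X/S_Y)\partial_Y$. Thus $\Theta^{(\ell+1)}$ is given on all the graphs by one rational function of $(X,Y)$, of degree $O_\ell(n)$ and without poles on them. By B\'ezout's theorem, it vanishes either identically on the curve or at $O_\ell(n^2)$ points. By Rolle's theorem, the graphs split into $O_\ell(n^2)$ pieces on which $\Theta$ is monotone. Almost every horizontal or vertical line meets the curve in at most $n$ points. So the variations of $\Theta$ on the pieces add up to at most $2\pi n+nV$, and the bound follows.
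\end{proof}

\begin{proof}[Proof of Proposition~\ref{introspiral}]
Let $\gamma(t)$ be the given parametrization, let $T$ be large, and put $\tau=\log T$.

(1) The spiral meets every line through its centre in infinitely many points. The graph does the same with infinitely many horizontal lines. So neither curve lies in an algebraic curve.

For a suitable constant $c_0$, we have $|\gamma(t)|>T$ when $t>c_0\tau$. By \eqref{gap}, at most one point of height at most $T$ has $t<-c_0\tau$; for the graph, apply \eqref{gap} to the first coordinate.

Let $t_0$ be real with $|t_0|\le c_0\tau$. On the complex disc $|t-t_0|\le\tau^{2-\ell}$ we have $|t|=O(\tau)$ and $|Q'(t)|=O(\tau^{\ell-1})$. So on this disc $|\operatorname{Im}Q|=O(\tau)$ and $|\gamma|\le T^{c'}$, for a constant $c'\ge1$. Apply Lemma~\ref{interp} with $k=g=1$ and $T^{c'}$ in place of $T$. It cuts $[-c_0\tau,c_0\tau]$ into $O(\tau^{\ell-1})$ intervals, on each of which the points to be counted lie on one curve of degree $O(\tau)$. The variation of $Q$ on each interval is $O(\tau)$. By Lemma~\ref{zeros}, each interval contributes $O(\tau^2)$ points. The total is $O(\tau^{\ell+1})$.

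(2) We first check that $P\circ\gamma\not\equiv0$ when $P\ne0$. Write $P(u+X,v+Y)=\sum_wP_w(X,Y)$, where $P_w$ collects the monomials $X^iY^j$ with $iF+jG=w$. Exponentials of distinct polynomials without constant term are linearly independent. So if $P\circ\gamma\equiv0$, then each $P_w(a_1\cos(c_1t^\ell),a_2\sin(c_2t^q))$ vanishes identically. But the monomials of $P_w$ have distinct exponents $j$, and hence vanish to distinct orders at $t=0$. Thus $P=0$.

Put $m=\max\{\ell,q\}$. For $x\ge1$, the map $\gamma\circ\log$ is holomorphic and uniformly bounded on the disc of radius $x/(2\log_+^{m-1}x)$ about $x$. After division by a fixed integer, it is therefore slow with $B=0$ and $C=m-1$.

On a short interval, both phases have bounded variation. After removing $O(1)$ points, the functions
$$
e^{-Ft},\quad e^{-Gt},\quad\tan(c_1t^\ell/2),\quad\tan(c_2t^q/2)
$$
form a Pfaffian chain of length $4$ and bounded degree in $t=\log x$. If $\deg P\le d$, then $P\circ\gamma$ becomes a polynomial of degree $O(d)$ in this chain when its positive denominators are cleared. Khovanskii's bound (see \cite[Corollary~3.3]{GV}) gives $O(d^5)$ zeros. So $\cB_{\mathrm{loc}}(b,d)=O(d^5)$ for all $b$. Theorem~\ref{curves} with $b=T^{O(1)}$, together with \eqref{gap} for the rest of the curve, gives $O(\tau^{m+5})$ points.
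\end{proof}

\begin{remark}
For $\mathbb S_\omega$ itself, the bound $\rho\le2$ also follows from the six exponentials theorem \cite{Wa}, since the rational points form a subgroup of $\QQ(i)^*$ of rank at most $2$. The four exponentials conjecture gives $\rho(\mathbb S_\omega)\le1$ in the same way. That conjecture follows from Schanuel's, a proof of which has just been announced by OpenAI (as reported in \cite[Remark~1]{La}). Nothing in this paper depends on that announcement.
\end{remark}

\subsection{Curves with many rational points.}
We prove Theorem~\ref{introsharp}. The curve runs back and forth along the rows of a rectangular grid, passing through every grid point. We then bend the rows into curves of degree close to $\log T$, so that a curve of degree $\log T$ can follow only a few of them.

\begin{proof}[Proof of Theorem~\ref{introsharp}]
\emph{Step 1: the curve.}
Put $\tau=\log T$ and $M=\lfloor\tau^{B+C+1}/\log^2\tau\rfloor$. Let $N$ be an odd integer between $\tau^\kappa$ and $2\tau^\kappa$. The constant $\kappa>B+C+1$ will be fixed in Step~4, and $T$ is large in terms of $\kappa$. Put $L=\frac12\log(4N-1)$, so that $N\tanh L=N-\frac12$. Define
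\begin{gather*}
x(\theta)=N\tanh(L\sin\theta),\qquad
V(\theta)=e^{-\pi N}\sin(\pi x(\theta))\cosh(\pi x(\theta)),\\
Z_\pm(\theta)=\cos\theta\pm iV(\theta).
\end{gather*}
We have $V(\pi/2)=-V(-\pi/2)>1/10$. So $Z_+$ has no real zeros, and we may define $\pi y(\theta)$ as its continuous argument, with $y(0)=0$.

As $\theta$ runs over $]j\pi-\frac\pi2,j\pi+\frac\pi2[$, the point $(x,y)$ describes a graph over $|x|<N-\frac12$, which we call \emph{row $j$}. It is given by
\begin{equation}\label{row}
|y-j|<\tfrac12,\qquad
\sin\pi x=\Psi_j(x,y):=(-1)^j\,\frac{e^{\pi N}w(x)\tan\pi(y-j)}{\cosh\pi x},
\end{equation}
where $w(x)=(1-L^{-2}\operatorname{artanh}^2(x/N))^{1/2}$. In particular, row $j$ contains the points $(i,j)$ for all integers $|i|<N$.

Let $\Sigma$ be the arc with $-\frac\pi2\le\theta\le M\pi-\frac\pi2$. It consists of rows $0,\dots,M-1$ and their $M+1$ endpoints. Put $k=\lfloor\tau/(3\log N)\rfloor$, and let $\varGamma$ be the image of $\Sigma$ under the polynomial automorphism
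$$
(x,y)\mapsto\frac{1}{N\lfloor T^{1/3}\rfloor}\big(x,\ y+N^{1-k}x^k\big).
$$
The grid points go to rational points of $[-1,1]^2$ with denominators at most $T^{2/3}$. Hence
\begin{equation}\label{many}
\#\varGamma(\QQ,T)\ge M(2N-1).
\end{equation}
A polynomial that vanishes on a subarc of $\Sigma$ vanishes at $(x(\theta),y(\theta))$ for all real $\theta$. Replacing $\theta$ by $\theta+2\pi$ fixes $x$ and adds $2$ to $y$, so the polynomial is zero. Thus $\Sigma$ and $\varGamma$ are transcendental.

\emph{Step 2: a slow parametrization.}
Below, $c_1,c_2,\dots$ are small positive constants. In the strip $|\operatorname{Im}\theta|\le c_1/L$ we have $|\operatorname{Im}(L\sin\theta)|\le\pi/8$, and so $|\arg\frac{N+x}{N-x}|\le\pi/4$. This implies $|\operatorname{Re}x|+|\operatorname{Im}x|\le N$, and therefore $|V|\le1$. By Cauchy's inequality, $V'=O(L)$ in the strip of half the width.

It follows that, on the real line, $|V|\ge1/20$ within $c_2/L$ of the zeros of $\cos\theta$. Hence $|Z_\pm|\ge c_3/L$ on $\RR$. For $|\operatorname{Im}\theta|\le c_4/L^2$ we then have $|Z_\pm(\theta)/Z_\pm(\operatorname{Re}\theta)-1|\le\frac12$. So $y=\frac1{2\pi i}\log(Z_+/Z_-)$ is holomorphic in this strip, and $|y(\theta)-y(\operatorname{Re}\theta)|\le1$. Consequently the parametrization of $\varGamma$ by $\theta$ is holomorphic within $c_4/L^2$ of its parameter interval, where it is bounded by $2/\lfloor T^{1/3}\rfloor\le e^{-\tau/4}$.

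Define $\gamma$ on $[e,T]$ by substituting
$$
\theta(t)=-\frac\pi2+\pi M\,\frac{\log^{C+1}t-1}{\tau^{C+1}-1}.
$$
On the disc of radius $t/2$ about $t$, we have $\theta'=O(\tau^B\log^Ct/(tL^2))$, with a constant depending on $\kappa$ and $C$. So $\gamma$ is holomorphic and bounded by $e^{-\tau/4}$ on the disc of radius $c_5t/(\tau^B\log^Ct)$ about $t$. Cauchy's inequality gives
$$
\frac{|\gamma^{(p)}(t)|}{p!}\le e^{-\tau/4}\tau^{Bp}\Big(\frac{\log^Ct}{c_5t}\Big)^p
\le\Big(\frac{(4B+1)^B}{c_5}\,p^B\,\frac{\log^Ct}{t}\Big)^p.
$$
Thus $\gamma$ is slow with constants $A,B,C$, and $A$ is independent of $T$.

\emph{Step 3: an algebraic curve follows few rows.}
Put $d=\lfloor\tau\rfloor$ and $J=\lfloor d/k\rfloor=O(\log N)$. From now on, the exponents in $\tau^{O(1)}$ do not depend on $\kappa$; we use only that $\log N\le\tau$. A curve of degree at most $d$ pulls back, under the automorphism above, to the zero set of
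$$
S(x,y)=P(x,\ y+N^{1-k}x^k).
$$
Here $\deg P\le d$, and we normalize the largest absolute value of a coefficient of $P$ to be $1$.

We claim that there is $N_0$, with $\tau\le N_0\le\tau^{O(1)}$, for which the following situation is impossible: there are an interval $I\subseteq[-N,N]$ of length $1$ and integers $j_0,\dots,j_J\in[0,M[$, not necessarily distinct, such that for each $x\in I$ the polynomial $S(x,\cdot)$ has distinct roots $y_0,\dots,y_J$ with $|y_\nu-j_\nu|\le e^{-N_0}$.

Suppose that it occurs. Let $\overline S$ be the remainder of $S$ on division by $\prod_\nu(y-j_\nu)$. The linear map $P\mapsto\overline S$ is injective, because any $P$ in its kernel is divisible by $\prod_\nu(y-N^{1-k}x^k-j_\nu)$, which has degree $k(J+1)>d$. After multiplication by $N^{kd}$, the matrix of this map has $\tau^{O(1)}$ entries, all integers bounded by $\exp(\tau^{O(1)})$. By Cramer's rule, some coefficient of $\overline S$ has absolute value at least $\exp(-\tau^{O(1)})$.

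On the other hand, divide $S$ by $\prod_\nu(y-Y_\nu)$, with indeterminates $Y_\nu$. The coefficients of the remainder are polynomials in $x,Y_0,\dots,Y_J$ of degree $\tau^{O(1)}$, and the absolute values of their coefficients add up to at most $\exp(\tau^{O(1)})$. For $x\in I$ they vanish at $Y_\nu=y_\nu$. So the coefficients of $\overline S(x,\cdot)$ are bounded by $\exp(\tau^{O(1)}-N_0)$ on $I$. Lagrange interpolation at $kd+1$ equally spaced points of $I$ gives a bound of the same form for the coefficients of $\overline S$. For a suitable $N_0$ this is a contradiction, and the claim is proved.

\emph{Step 4: the B\'ezout bound.}
We take $\kappa$ large enough that $N>N_0$. Remove $\tau^{O(1)}$ points from $]-N+\frac12,N-\frac12[$, including $\pm(N-N_0)$, so that the following hold over each remaining interval $I$.
\begin{itemize}
\item The curve $S=0$ consists of at most $d$ disjoint continuous branches $y_\nu(x)$.
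\item For each $\nu$ and each $j\in\{0,\dots,M-1\}$, the condition
$$
|y_\nu(x)-j|<\tfrac12\quad\text{and}\quad|\Psi_j(x,y_\nu(x))|\le1
$$
holds either everywhere or nowhere on $I$. If it holds for some $j$, which is then unique, we call the branch \emph{active}.
\item For an active branch, both functions $\pi x\pm\arcsin\Psi_j(x,y_\nu(x))$ are monotone.
\end{itemize}
This is possible by (S1). Indeed, the $\Psi_j$ have bounded format and degree, whatever the value of $N$.

By \eqref{row}, only active branches meet $\Sigma$. At a point of intersection, one of the two monotone functions takes a value in a prescribed class modulo $2\pi$. Each function has range of length at most $\pi(|I|+1)$, and the intersections are isolated because $\Sigma$ is transcendental. So an active branch contributes at most $|I|+3$ points.

For $|x|\le N-N_0$ we have $L-\operatorname{artanh}(|x|/N)\ge\frac12\log2$, and hence $w(x)\ge1/L$. In this range an active branch satisfies
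$$
|y_\nu-j|\le|\tan\pi(y_\nu-j)|\le Le^{-\pi N_0}\le e^{-N_0}.
$$
By Step~3, at most $J$ branches are active over an interval in this range of length at least $1$. The other intervals have total length $\tau^{O(1)}$, and each removed value of $x$ carries $M$ points of $\Sigma$. Altogether,
$$
\cB(T,\log T)\le2JN+\tau^{O(1)}.
$$
Fix $\kappa$ larger than the last exponent. Then $\cB(T,\log T)=O(N\log\tau)$, and comparison with \eqref{many} proves the theorem.
\end{proof}

\section{Some consequences in logic}\label{Slogic}

We use the following quantifier elimination, due to van den Dries~\cite{Dr85} for the real field and to C.~Miller~\cite[Section~8.6]{Mi} in general. Let $\mathfrak M$ be a polynomially bounded o-minimal expansion of the real field with field of exponents $\QQ$, and let $\lambda>1$. Then every set definable in $(\mathfrak M,\lambda^\ZZ)$ is given by a quantifier-free formula in $<$, the functions definable in $\mathfrak M$, and $\lfloor\cdot\rfloor_\lambda$.

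This applies to $\fR$, which is a reduct of $\RR_{\mathrm{an}}$. By Example~\ref{exslow}, we obtain the following.

\begin{thm}\label{powers}
For every $\lambda>1$, every set definable in $(\fR,\lambda^\ZZ)$ is slowly oscillating, and so satisfies the conclusion of Theorem~\ref{main}.\qed
\end{thm}

\begin{proof}[Proof of Theorem~\ref{introconj}]
Identify $\RR^2$ with $\CC$. Let $\omega$ be a nonzero integer multiple of $\omega_0>0$, and put $\lambda=e^{2\pi/\omega_0}$. Then
\begin{equation}\label{spiral}
\mathbb S_\omega=\lambda^\ZZ\cdot\{e^{(1+i\omega)t}:0\le t\le2\pi/\omega_0\}.
\end{equation}
So $\mathbb S_\omega$ is definable in $(\RE,\lambda^\ZZ)$, and Theorem~\ref{powers} applies.
\end{proof}

The two weaker conjectures of \cite[Section~4]{CM}, about $(\RR,+,\cdot,\mathbb S_\omega)$, follow as well. The exponent $\kappa$ cannot be bounded in terms of the ambient dimension. Indeed, the set of sums of $j$ powers of $2$ is a countable subset of $\RR$, definable from $\mathbb S_{2\pi/\log2}$, of order at least $j$.

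We can also say exactly which families of spirals are allowed.

\begin{cor}
Let $W$ be a nonempty set of nonzero real numbers, and let $\mathfrak M$ be the expansion of $\RE$ by the spirals $\mathbb S_\omega$, $\omega\in W$. The following are equivalent.
\begin{enumerate}
\item $E^\tr$ has finite order for every set $E$ definable in $\mathfrak M$.
\item $\mathfrak M$ does not define $\ZZ$.
\item The ratio of any two elements of $W$ is rational.
\end{enumerate}
\end{cor}

\begin{proof}
$1\Rightarrow2$. The set $\ZZ=\ZZ^\tr$ has infinite order.

$2\Rightarrow3$. The spiral $\mathbb S_\omega$ meets the positive real axis in $e^{2\pi\ZZ/\omega}$. By Hieronymi~\cite{Hi}, the real field with two cyclic groups $\lambda^\ZZ$ and $\mu^\ZZ$ defines $\ZZ$ whenever $\log\lambda/\log\mu$ is irrational.

$3\Rightarrow1$. A formula involves finitely many spirals, and their frequencies are integer multiples of a single $\omega_0$. Apply \eqref{spiral} and Theorem~\ref{powers}.
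\end{proof}

Thus incommensurable frequencies are harmless in quantifier-free definitions, by Theorem~\ref{main}, but they cannot be combined with arbitrary quantifiers.

\end{document}
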